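\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,left=25mm,right=25mm,top=22mm,bottom=23mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[unicode,hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}
\title[Weak stability of nonlocal minimal surfaces]{Weak stability of nonlocal minimal surfaces: a sharp threshold and compactness of stable sets}
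\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we answer the question of Cabr\'e, Cinti and Serra \cite{CCS} whether every weakly stable set for the fractional $s$-perimeter is stable. In every dimension $n\ge2$, the answer is yes for $s<s_c$ and no for $s\ge s_c$, where $s_c\approx0.917$ is the zero of an explicit combination of Gamma functions. For all $s\in(0,1)$, a weakly stable set is stable exactly when its singular set has dimension at most $n-3$. It follows that limits of stable sets are stable, with no regularity assumption. For $s$ close to $1$, we also construct a periodic weakly stable set. Hence the universal perimeter estimate and the compactness of stable sets do not extend to weakly stable sets in that range.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $n\ge2$ and $0<s<1$, and put $K(z)=|z|^{-n-s}$. The fractional perimeter \cite{CRS} of a measurable set $E\subset\R^n$ in a bounded open set $\Omega$ is
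\begin{equation}\label{eq:perimeter}
 P_s(E,\Omega)=\iint_{(E\times E^c)\setminus(\Omega^c\times\Omega^c)}K(x-y)\,dx\,dy .
\end{equation}
Suppose that it is finite. For $X\in C_c^\infty(\Omega\times(-1,1);\R^n)$, let $E_t$ be the image of $E$ under the flow of $X$ at time $t$. Following \cite[Section~2]{CCS}, the set $E$ is \emph{weakly stable} in $\Omega$ if, for every such $X$,
\begin{equation}\label{eq:weak}
 \liminf_{t\to0}t^{-2}\bigl(P_s(E_t,\Omega)-P_s(E,\Omega)\bigr)\ge0 .
\end{equation}
It is \emph{stable} in $\Omega$, in the sense of Cinti--Serra--Valdinoci \cite{CSV}, if \eqref{eq:weak} holds with $E_t$ replaced by $E_t\cap E$ and also with $E_t$ replaced by $E_t\cup E$. In an unbounded open set, each property is required in every bounded open subset.

Stable sets are weakly stable, and the two notions agree for sets with $C^2$ boundary. Cabr\'e--Cinti--Serra \cite[Section~2]{CCS} leave the general case open.

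\begin{flushleft}
\textbf{Problem} Let $0<s<1$. Is every weakly stable set for the $s$-perimeter stable?
\end{flushleft}

Their motivation is compactness. The universal perimeter estimate of \cite{CSV} requires stability, while it is weak stability that passes easily to limits. For the classical perimeter the two notions differ, because of the cross $\{x_1x_2>0\}$. It is suggested in \cite{CCS} that nonlocal interactions may remove this difference.

We solve the problem for all $n$ and $s$. Theorem~\ref{thm:criterion} identifies the only obstruction to stability, and Corollary~\ref{cor:compact} deduces the compactness of stable sets. Theorem~\ref{thm:threshold} determines the exact range of $s$ in which the obstruction occurs. Finally, Theorem~\ref{thm:periodic} shows that weakly stable sets need not satisfy any universal estimate.

\subsection{Stability in the absence of crossings}
We write $\partial E$ for the set of points $x$ such that every ball centered at $x$ meets both $E$ and $E^c$ in positive measure. A point of $\partial E\cap\Omega$ is regular if $E$ agrees a.e.\ with a smooth domain near it. The remaining points of $\partial E\cap\Omega$ form the singular set $\Sigma_E$. A tangent cone at $x\in\partial E\cap\Omega$ is an $L^1_{\rm loc}$ limit of sets $(E-x)/r_j$ with $r_j\downarrow0$.

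We call $x$ a \emph{crossing point} if some tangent cone at $x$ is, up to a rotation, $C\times\R^{n-2}$ with a planar cone $C$ that is not a half-plane. Dimension means Hausdorff dimension, and a set of negative dimension is empty.

\begin{theorem}\label{thm:criterion}
Let $n\ge2$, $0<s<1$, and let $E$ be weakly stable in $\Omega$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $E$ is stable in $\Omega$.
\item $E$ has no crossing point in $\Omega$.
\item $\dim\Sigma_E\le n-3$.
\end{enumerate}
\end{theorem}

The main step is (c)$\Rightarrow$(a). Outside a small neighborhood of the singular set, we write $E_t\cap E$ as the image of $E$ under a Lipschitz map close to the identity. This gives the quantitative bound
\[
 P_s(E_t\cap E,\Omega)\ge P_s(E,\Omega)-C|t|^{2+(1-s)/2}.
\]

\begin{corollary}\label{cor:compact}
Let $n\ge2$ and $0<s<1$. If the sets $E_j$ are stable in $\Omega$ and $\chi_{E_j}\to\chi_E$ in $L^1_{\rm loc}(\R^n)$, then $E$ is stable in every open $\Omega'\Subset\Omega$. The family of sets that are stable in $\R^n$ is compact in $L^1_{\rm loc}(\R^n)$.
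\end{corollary}

\subsection{The critical order}
Define
\begin{equation}\label{eq:m}
 \mathfrak m(s)=\frac{\Gamma(1+\frac s2)\,\Gamma(1-s)}{(1+s)\,\Gamma(1-\frac s2)}
 -\frac2{1+s}-\frac{\Gamma(\frac12+\frac s4)^2}{\Gamma(1+\frac s2)}
 -\frac{\Gamma(1+\frac s2)^2}{\Gamma(2+s)} .
\end{equation}
By Lemma~\ref{lem:m}, this function is strictly increasing on $(0,1)$ and has exactly one zero $s_c$. Numerically $s_c\approx0.917$; the proofs do not use this value.

\begin{theorem}\label{thm:threshold}
Let $n\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0<s<s_c$, then every set that is weakly stable in an open set $\Omega\subset\R^n$ is stable in $\Omega$, and its singular set has dimension at most $n-3$.
\item If $s_c\le s<1$, then $\{x_1x_2>0\}$ is weakly stable in $\R^n$, but it is not stable in any ball centered at the origin.
\end{enumerate}
\end{theorem}

In particular, for $s<s_c$ the estimates of \cite{CSV} and Corollary~\ref{cor:compact} hold for all weakly stable sets. The proof shows that a weakly stable planar cone must be a half-plane when $s<s_c$, and that the right-angled cross becomes weakly stable at $s=s_c$.

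\subsection{A periodic weakly stable set}
Tile the plane by equilateral triangles of side one, with a horizontal family of edges. Let $T$ be the union of the triangles that point upward.

\begin{theorem}\label{thm:periodic}
There is an absolute constant $s_1<1$ such that, for $s_1<s<1$ and every $n\ge2$, the set $T\times\R^{n-2}$ is weakly stable in $\R^n$.
\end{theorem}

The dilates $\varepsilon T\times\R^{n-2}$ are then weakly stable in $\R^n$. As $\varepsilon\downarrow0$, their perimeters in $B_1$ tend to infinity and their characteristic functions converge weakly to $1/2$. So, for these $s$, weakly stable sets satisfy no universal perimeter bound and do not form a compact family.

The geometric reason for the example is that three lines pass through each vertex. An inner variation cannot slide one of them without bending another.

\subsection{Relation to previous work and organization}
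Our cutoff argument for planar cones adapts an idea of Chen--Liu--Liu \cite{CLL}, who use it for reflectionless Riesz measures. They turn a weak identity into a nonnegative energy of differences of the orthogonal coordinate. Since that energy ignores constants, they subtract a constant before cutting off. Here this last step is applied to vector fields. In Lemma~\ref{lem:cutoff}, subtracting the value at the vertex shows that moving the vertex of a planar cone creates no new instability. Section~\ref{sec:periodic} has similar features: a separate constant is subtracted at each vertex, and the energy of the orthogonal displacement absorbs all remaining terms.

Planar cones are flat for every $s$ if they are minimizing \cite{SV} or stable \cite{CSV}. Both proofs compare a set with its translates, and Lemma~\ref{lem:interaction} is a version of that argument.

The results closest to Theorem~\ref{thm:threshold} concern variations that vanish near the vertex. For these, Caselli \cite{Caselli} proves that stable planar cones are flat when $s$ is close to $0$. Cabr\'e--Cinti--Serra \cite[Section~1.5]{CCS2} observe that the cross is stable in $\R^2\setminus\{0\}$ when $s$ is close to $1$. Proposition~\ref{prop:cones} closes the gap between these two ranges. As in \cite{DDPW,CCS,Caselli}, it tests the second variation \cite{DDPW,FFMMM} with near-extremals of Hardy's inequality. The classification theorems in higher dimensions \cite{CCS,CDSV,Tsiamis,DSTV} concern cones that are smooth away from the vertex, where crossings do not occur.

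Theorem~\ref{thm:criterion} and Corollary~\ref{cor:compact} are nonlocal relatives of the regularity and compactness theorems of Schoen--Simon \cite{SchoenSimon} and Wickramasekera \cite{Wick}. Their proofs, and that of Theorem~\ref{thm:threshold}(i), use the theory of stationary sets of Millot--Sire--Wang \cite{MSW} and the flatness theorem of the recent preprint \cite{Flat}. Theorem~\ref{thm:threshold}(ii) and Theorem~\ref{thm:periodic} use neither.

Section~\ref{sec:prelim} collects the variation formulas and the results that we quote. Section~\ref{sec:criterion} proves Theorem~\ref{thm:criterion} and Corollary~\ref{cor:compact}. Theorems~\ref{thm:threshold} and~\ref{thm:periodic} are proved in Sections~\ref{sec:threshold} and~\ref{sec:periodic}. Two one-dimensional computations are given in the appendices.

\section{Preliminaries}\label{sec:prelim}
This section expresses weak stability through a linear and a quadratic form that are defined for arbitrary sets. We then recall the structure theory of stationary sets and introduce a regularity scale. For polygonal sets, we rewrite both forms as boundary integrals and reduce cylinders to their planar sections.

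\subsection{First and second variations}
For disjoint sets put $L(A,A')=\iint_{A\times A'}K(x-y)\,dx\,dy$. If $E\triangle F\subset\Omega$, then
\begin{equation}\label{eq:submodular}
 P_s(E\cap F,\Omega)+P_s(E\cup F,\Omega)
 =P_s(E,\Omega)+P_s(F,\Omega)-2L(E\setminus F,F\setminus E).
\end{equation}
For a Lipschitz function or vector field $Y$, set
\[
 g_Y(x,y)=|DY(x)|+|DY(y)|+\frac{|Y(x)-Y(y)|}{|x-y|},\qquad
 [Y]_E^2=\iint_{E\times E^c}g_Y^2\,K(x-y)\,dx\,dy .
\]
This seminorm vanishes on constants. If $Y$ is constant outside $B_r(x)$, then
\begin{equation}\label{eq:seminorm}
 [Y]_E^2\le9\Lip(Y)^2P_s(E,B_r(x)).
\end{equation}

Let $Y$ have compact support in $\Omega$ and $\Lip(Y)\le1/2$. Taylor's formula gives
\[
 \frac{K(x-y+Y(x)-Y(y))}{K(x-y)}\det(I+DY(x))\det(I+DY(y))=1+m_1+m_2+O(g_Y^3).
\]
Here $m_1$ is linear and $m_2$ is quadratic in $DY(x)$, $DY(y)$ and $(Y(x)-Y(y))/|x-y|$. Both have bounded coefficients and are symmetric in $x,y$. Put
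\[
 \V(Y)=\iint_{E\times E^c}m_1K,\qquad \Q(Y)=\iint_{E\times E^c}m_2K .
\]
A change of variables yields
\begin{equation}\label{eq:expansion}
 \bigl|P_s((\id+Y)E,\Omega)-P_s(E,\Omega)-\V(Y)-\Q(Y)\bigr|
 \le C\iint_{E\times E^c}g_Y^3K .
\end{equation}
The forms $\V$ and $\Q$ make sense without the restriction on $\Lip(Y)$, and
\begin{equation}\label{eq:Q-continuous}
 |\Q(Y)-\Q(Z)|\le C[Y-Z]_E\bigl([Y]_E+[Z]_E\bigr).
\end{equation}
We call $E$ \emph{stationary} in $\Omega$ if $\V=0$ on $C_c^\infty(\Omega;\R^n)$.

\begin{lemma}\label{lem:forms}
The set $E$ is weakly stable in $\Omega$ if and only if $\V(Y)=0$ and $\Q(Y)\ge0$ for all $Y\in C_c^\infty(\Omega;\R^n)$. In that case the same holds for Lipschitz $Y$ with compact support in $\Omega$.
\end{lemma}
\begin{proof}
The flow of $X$ equals $\id+tY+t^2Z+O(t^3)$ in $C^1$, where $Y=X(\cdot,0)$ and $Z\in C_c^\infty(\Omega;\R^n)$. By \eqref{eq:expansion},
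\[
 P_s(E_t,\Omega)-P_s(E,\Omega)=t\V(Y)+t^2\bigl(\V(Z)+\Q(Y)\bigr)+O(t^3).
\]
Since $t$ has either sign and $Y$ is arbitrary, the first assertion follows. The second follows by mollification and dominated convergence.
\end{proof}

\subsection{Stationary sets and the regularity scale}
We call a sequence $E_j$ \emph{controlled} if there are $R_j\to\infty$ and $\Lambda<\infty$ such that $E_j$ is stationary in $B_{R_j}$ and
\begin{equation}\label{eq:growth}
 P_s(E_j,B_r(x))\le\Lambda r^{n-s}
\end{equation}
for all balls $B_r(x)\subset B_{R_j}$. We quote three results.

\begin{theorem}[{\cite[Section~6]{MSW}}]\label{thm:MSW}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E$ is stationary in $\Omega$ and $\Omega'\Subset\Omega$, then for some $\Lambda$ the set $E$ satisfies \eqref{eq:growth} in all balls contained in $\Omega'$.
\item Every controlled sequence has a subsequence such that $\chi_{E_j}\to\chi_E$ strongly in $H^{s/2}_{\rm loc}(\R^n)$ for some set $E$, and $\partial E_j\to\partial E$ locally in the Hausdorff distance.
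\item Let $E$ be stationary in $\Omega$. Every tangent cone at a point of $\partial E\cap\Omega$ is a cone other than $\varnothing$ and $\R^n$. For $0\le k\le n-1$, the points at which no tangent cone is invariant under a $(k+1)$-dimensional space of translations form a set of dimension at most $k$.
\end{enumerate}
\end{theorem}

Taking $k=n-1$ shows that $\partial E\cap\Omega$ is a Lebesgue null set. The next statement is the flatness theorem of \cite{Flat}, combined with the higher regularity theory of \cite{BFV}.

\begin{theorem}[\cite{Flat,BFV}]\label{thm:flat}
If a controlled sequence converges to $\{x_n<0\}$, then for large $j$ the set $E_j$ agrees a.e.\ in $B_1$ with the subgraph of a smooth function. These functions are uniformly bounded in $C^2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{CSV}}]\label{thm:CSV}
If $E$ is stable in $B_{2r}$, then $\Per(E,B_r)\le Cr^{n-1}$ and $P_s(E,B_r)\le Cr^{n-s}$, where $C=C(n,s)$.
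\end{theorem}

Let $d$ be the signed distance to $\partial E$, negative in $E$. Call a ball of radius $r$ \emph{good} if it misses $\partial E$, or if on it $d$ is of class $C^{1,1}$ with $|\nabla d|=1$ and $|D^2d|\le1/r$. In the spirit of \cite{CheegerNaber}, define
\[
 \rho_E(x)=\sup\{r\le1:\ B_r(x)\text{ is good}\},\qquad\sup\varnothing=0 .
\]
Every ball contained in a good ball is good, so $\rho_E$ is $1$-Lipschitz. By Theorem~\ref{thm:flat}, a boundary point of a stationary set is regular as soon as one of its tangent cones is a half-space. Hence $\Sigma_E=\Omega\cap\{\rho_E=0\}$.

\begin{lemma}\label{lem:limits}
Let $E_j\to E$ as in Theorem~\ref{thm:MSW}\textup{(ii)}. Then $E$ is stationary in $\R^n$, and it is weakly stable if each $E_j$ is weakly stable in $B_{R_j}$. If $x\notin\Sigma_E$, then $\liminf_j\rho_{E_j}(x)>0$. Near a regular point of $\partial E$, the boundaries converge in $C^1$.
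\end{lemma}
\begin{proof}
The functions $\chi_{E_j}-\chi_E$ are integer valued. Their convergence to zero in $H^{s/2}_{\rm loc}$ therefore implies convergence in $W^{s,1}_{\rm loc}$. Consequently
\begin{equation}\label{eq:strong}
 |\chi_{E_j}(x)-\chi_{E_j}(y)|K(x-y)\longrightarrow|\chi_E(x)-\chi_E(y)|K(x-y)
 \quad\text{in }L^1(\K\times\R^n)
\end{equation}
for every compact set $\K$. So $\V(Y)$ and $\Q(Y)$ converge for each $Y$, and Lemma~\ref{lem:forms} gives the first assertion.

If $x\notin\partial E$, a fixed ball around $x$ misses $\partial E_j$ for large $j$. Let $x$ be a regular point, and suppose that $\rho_{E_j}(x)\to0$ along a subsequence. Choose $r_j\downarrow0$ so slowly that $\rho_{E_j}(x)/r_j\to0$ and $(E_j-x)/r_j$ converges to the tangent half-space of $E$ at $x$. Theorem~\ref{thm:flat} bounds $\rho_{E_j}(x)/r_j$ from below, a contradiction. Finally, the signed distances converge locally uniformly and are bounded in $C^{1,1}$ near $x$. They therefore converge in $C^1$ there.
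\end{proof}

\begin{lemma}\label{lem:strata}
Let $E$ be stationary in $\Omega$. If $C\times\R^{n-2}$ is a tangent cone of $E$, then $\partial C$ consists of finitely many rays. If $E$ has no crossing point, then $\dim\Sigma_E\le n-3$.
\end{lemma}
\begin{proof}
Let $\omega\in\partial C$ with $|\omega|=1$. Any tangent cone of $C\times\R^{n-2}$ at $(\omega,0)$ is invariant under $\R\omega\times\R^{n-2}$, so it is a half-space. Thus $(\omega,0)$ is regular, and $\omega$ is isolated in $\partial C\cap\mathbb S^1$. This proves the first assertion.

By Theorem~\ref{thm:MSW}(iii), each boundary point outside a set of dimension at most $n-3$ has a tangent cone of the form $C\times\R^{n-2}$, up to a rotation. For $n=2$ this holds at every boundary point. In the absence of crossings, $C$ is a half-plane and the point is regular.
\end{proof}

\subsection{Polygonal sets and cylinders}
Call $F\subset\R^2$ \emph{polygonal} if $\partial F$ is a locally finite union of segments and $\mathcal H^1(\partial F\cap B_R)\le CR^2$ for $R\ge1$. Let $E=F\times\R^{n-2}$, with outer normal $\nu$ and surface measure $\sigma$.

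Consider a smooth radial kernel $\kappa$ with $|D^j\kappa(z)|\le C_j(1+|z|)^{-n-s-j}$. Let $P^\kappa$ be \eqref{eq:perimeter} with $\kappa$ in place of $K$. Denote by $\V^\kappa(Y)$ and $\Q^\kappa(Y)$ the coefficients of $t$ and $t^2$ in $P^\kappa((\id+tY)E,\Omega)$. As before, they are integrals over $E\times E^c$. Their integrands are bounded by
\begin{equation}\label{eq:kappa-bound}
 Cg_Y^{\,l}\sum_{j\le2}|x-y|^j|D^j\kappa(x-y)|,
\end{equation}
with $l=1$ and $l=2$, respectively. Put $H_\kappa=\kappa*(\chi_{E^c}-\chi_E)$ and
\begin{equation}\label{eq:B}
 \B^\kappa(Y)=\iint\bigl(Y(x)\cdot\nu(x)\bigr)\bigl((Y(x)-Y(y))\cdot\nu(y)\bigr)\kappa(x-y)\,d\sigma(x)d\sigma(y).
\end{equation}
The divergence theorem gives
\begin{equation}\label{eq:gradH}
 \nabla H_\kappa(x)=2\int\nu(y)\kappa(x-y)\,d\sigma(y).
\end{equation}
We write $K_\varepsilon(z)=(|z|^2+\varepsilon^2)^{-(n+s)/2}$.

\begin{lemma}\label{lem:boundary}
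For $Y\in C_c^\infty(\R^n;\R^n)$ and $Y^\sharp=(\operatorname{div}Y)Y-(DY)Y$,
\begin{equation}\label{eq:boundary}
 \V^\kappa(Y)=\int H_\kappa\,Y\cdot\nu\,d\sigma,\qquad
 \Q^\kappa(Y)=\B^\kappa(Y)+\tfrac12\V^\kappa(Y^\sharp).
\end{equation}
Moreover $\V(Y)=\lim_{\varepsilon\downarrow0}\V^{K_\varepsilon}(Y)$. If $E$ is stationary, then $\Q(Y)=\lim_{\varepsilon\downarrow0}\B^{K_\varepsilon}(Y)$.
\end{lemma}
\begin{proof}
Let $u_t=\chi_{(\id+tY)E}-\chi_E$. The change in $P^\kappa$ equals
\[
 \int u_tH_\kappa\,dx-\iint u_t(x)u_t(y)\kappa(x-y)\,dx\,dy .
\]
For a smooth function $f$,
\begin{align*}
 \int u_tf\,dx&=\int_0^t\!\int f(x+t'Y)\,Y\cdot\operatorname{cof}(I+t'DY)\nu\,d\sigma\,dt'\\
 &=t\int f\,Y\cdot\nu\,d\sigma+\frac{t^2}2\int\bigl((\nabla f\cdot Y)Y+fY^\sharp\bigr)\cdot\nu\,d\sigma+O(t^3).
\end{align*}
Together with \eqref{eq:gradH}, this proves \eqref{eq:boundary}. Since $|z|^j|D^jK_\varepsilon(z)|\le CK(z)$, dominated convergence and \eqref{eq:kappa-bound} give $\V^{K_\varepsilon}\to\V$ and $\Q^{K_\varepsilon}\to\Q$. For a stationary set, $\V(Y^\sharp)=0$.
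\end{proof}

Suppose that $\partial F$ is a union of lines, and that the reflection in each of them exchanges $F$ and $F^c$ up to a null set. This is the case for the cross and for $T$. Then $H_\kappa=0$ on $\partial F$ for every $\kappa$, so $F$ is stationary. By \eqref{eq:gradH}, the vector $\int\nu(y)\kappa(x-y)\,d\sigma(y)$ is parallel to $\nu(x)$. Therefore
\begin{equation}\label{eq:mirror}
 \Q^\kappa(Y)=\B^\kappa(Y),\quad\text{and this number depends only on }Y\cdot\nu|_{\partial F}.
\end{equation}

\begin{lemma}\label{lem:cylinder}
A polygonal set $F$ is weakly stable in $\R^2$ if and only if $F\times\R^{n-2}$ is weakly stable in $\R^n$.
\end{lemma}
\begin{proof}
Let $n\ge3$ and write points as $(x,z)\in\R^2\times\R^{n-2}$. Integrating $K_\varepsilon$ in $z$ gives $c$ times the planar kernel $K_\varepsilon$, where $c=c(n,s)>0$. Let $Y_z$ be the $\R^2$-component of $Y(\cdot,z)$. By Lemma~\ref{lem:boundary}, $\V(Y)=c\int\V(Y_z)\,dz$. So one set is stationary if and only if the other is, and we assume that both are.

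With $\zeta=Y\cdot\nu$, expanding the product below shows that
\[
 \B^{K_\varepsilon}(Y)=c\int\B^{K_\varepsilon}(Y_z)\,dz+I_\varepsilon,
\]
where
\[
 I_\varepsilon=\frac12\iint\!\iint\bigl(\zeta(x,z)-\zeta(x,z')\bigr)\bigl(\zeta(y,z)-\zeta(y,z')\bigr)
 K_\varepsilon(x-y,z-z')\,d\sigma(x)d\sigma(y)\,dz\,dz'.
\]
The function $K_\varepsilon(\cdot,z-z')$ is a positive mixture of Gaussians on $\R^2$, so it is positive definite. Thus $I_\varepsilon\ge0$. By \eqref{eq:kappa-bound} and \eqref{eq:boundary}, the numbers $\B^{K_\varepsilon}(Y_z)$ are uniformly bounded. Hence $\Q(Y)\ge c\int\Q(Y_z)\,dz$, which proves one direction.

For the other, take $Y=\psi(z)(Z(x),0)$. We have $\int|h|^2K(x-y,h)\,dh=C|x-y|^{-s}$, and this is locally integrable on $\partial F\times\partial F$. So $I_\varepsilon\le C_Z\|\nabla\psi\|_2^2$ and
\[
 0\le\Q(Y)\le c\|\psi\|_2^2\,\Q(Z)+C_Z\|\nabla\psi\|_2^2 .
\]
Dilating $\psi$ gives $\Q(Z)\ge0$.
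\end{proof}

\section{Proof of Theorem~\ref{thm:criterion} and Corollary~\ref{cor:compact}: One-sided variations and crossings}\label{sec:criterion}
This section first derives stability from weak stability and a covering estimate for the set where the regularity scale is small. We then show that crossings cannot appear in limits of stable sets, or of weakly stable sets with small singular sets. A compactness argument turns this into the required covering estimate. Throughout, put
\[
 \gamma=\frac{1-s}2,\qquad\alpha=n-3+\gamma,\qquad\text{so that }n-s-\alpha=2+\gamma .
\]

\subsection{One-sided variations as inner variations}
\begin{proposition}\label{prop:one-sided}
Let $E$ be weakly stable in $\Omega$, and let $\K\subset\Omega$ be compact. Assume that, for all small $r>0$,
\begin{equation}\label{eq:cover}
 \K\cap\{\rho_E\le r\}\ \text{ is covered by at most }C_0r^{-\alpha}\text{ balls of radius }r .
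\end{equation}
Then there are $C,t_0>0$ with the following property. If $Z$ is supported in $\K$, $\|Z\|_\infty+\Lip(Z)\le t\le t_0$, and $F=(\id+Z)^{-1}E$, then
\[
 \min\{P_s(E\cap F,\Omega),P_s(E\cup F,\Omega)\}\ge P_s(E,\Omega)-Ct^{2+\gamma}.
\]
\end{proposition}
\begin{proof}
After passing to complements, it is enough to treat $E\cap F$. Write $\rho=\rho_E$ and $\varrho=\max\{\rho,t\}$. Identities between sets are understood in $\Omega$ and up to null sets. The function
\[
 u(x)=d(x+Z(x))-d(x)
\]
is supported in $\K$ and satisfies $|u|\le t$. We have $E=\{d<0\}$ and $E\cap F=\{d+u_+<0\}$.

\emph{Step 1: construction of an inner variation.}
Let $U=\{\rho>50t,\ |d|<\rho/2\}$. For $x\in U$, the ball $B_{\rho(x)}(x)$ meets $\partial E$. Hence $|\nabla d|=1$ and $|D^2d|\le1/\rho(x)$ in that ball. It follows that $|\nabla u|\le t/\rho+t\le2t/\rho$ a.e.\ in $U$. The integral curves of $\nabla d$ in the ball are segments, because $d$ is $1$-Lipschitz and increases at unit rate along them. Thus
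\begin{equation}\label{eq:eikonal}
 d(x+h\nabla d(x))=d(x)+h\qquad(x\in U,\ 0\le h\le t).
\end{equation}

Let $\ell(h)=\min\{1,(h-1)_+\}$. In $U$ define
\[
 \beta=\ell\Bigl(\frac{\rho}{50t}\Bigr)\Bigl(1-\ell\Bigl(\frac{4|d|}{\rho}\Bigr)\Bigr),\qquad
 Y=\beta u_+\nabla d ,
\]
and extend both by zero. They are continuous, and $|\nabla\beta|\le8/\rho$ in $U$. So $|Y|\le t$, $|DY|\le11t/\rho$ in $U$, and $\Lip(Y)\le1/4$. By \eqref{eq:eikonal},
\[
 G:=(\id+Y)^{-1}E=\{d+\beta u_+<0\},\qquad E\cap F\subset G\subset E .
\]
At a point of $G\setminus F$ we have $u>0$, $|d|\le t$ and $\beta<1$. Therefore
\begin{equation}\label{eq:leftover}
 G\setminus F\subset\K\cap\{\rho\le100t\}.
\end{equation}

\emph{Step 2: the perimeter of $G$.}
Write $(\id+Y)^{-1}=\id+\widetilde Y$. The field $\widetilde Y$ is supported in $\K$, with $|\widetilde Y|\le t$ and $\Lip(\widetilde Y)\le1/3$. Since $\varrho$ changes by a factor at most $2$ over distances at most $t$, we have $|D\widetilde Y|\le Ct/\varrho$. Use this bound when $|x-y|\le\varrho(x)/2$, and use $|\widetilde Y|\le t$ otherwise. This gives $|\widetilde Y(x)-\widetilde Y(y)|\le Ct|x-y|/\varrho(x)$, and the same with $x$ and $y$ exchanged. Hence
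\begin{equation}\label{eq:g-bound}
 g_{\widetilde Y}(x,y)\le Ct\Bigl(\frac{\chi_\K(x)}{\varrho(x)}+\frac{\chi_\K(y)}{\varrho(y)}\Bigr).
\end{equation}

Let $\mu$ be the measure with density $\int|\chi_E(x)-\chi_E(y)|K(x-y)\,dy$. By Theorem~\ref{thm:MSW}(i) and \eqref{eq:cover},
\[
 \mu(\K\cap\{\rho\le r\})\le Cr^{n-s-\alpha}=Cr^{2+\gamma}\qquad(r>0).
\]
Summing over $r=2^jt$, $j\ge0$, gives $\int_\K\varrho^{-3}\,d\mu\le Ct^{\gamma-1}$. By Lemma~\ref{lem:forms}, $\V(\widetilde Y)=0$ and $\Q(\widetilde Y)\ge0$. So \eqref{eq:expansion} and \eqref{eq:g-bound} yield
\[
 P_s(G,\Omega)\ge P_s(E,\Omega)-Ct^3\int_\K\varrho^{-3}\,d\mu\ge P_s(E,\Omega)-Ct^{2+\gamma}.
\]

\emph{Step 3: removal of $G\setminus F$.}
By \eqref{eq:cover} and \eqref{eq:leftover}, the set $G\setminus F$ is covered by at most $Ct^{-\alpha}$ balls $B^i\subset\Omega$ of radius $100t$. For each of them,
\[
 P_s\bigl((G\setminus F)\cap B^i,\Omega\bigr)
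 \le L(G\cap B^i,B^i\setminus G)+L(F\cap B^i,B^i\setminus F)+P_s(B^i,\Omega)\le Ct^{n-s}.
\]
Indeed, a bi-Lipschitz change of variables bounds the first two terms by $CP_s(E,2B^i)$. The perimeter is subadditive by \eqref{eq:submodular}, and $G=(E\cap F)\cup(G\setminus F)$. Hence $P_s(G,\Omega)\le P_s(E\cap F,\Omega)+Ct^{2+\gamma}$. Combined with Step~2, this proves the proposition.
\end{proof}

\subsection{Crossings do not appear in limits}
\begin{lemma}\label{lem:interaction}
Let $E$ be weakly stable in $B_4$ and satisfy \eqref{eq:growth} there. Assume that $E$ is stable in $B_4$, or that $\dim\Sigma_E\le n-3$. Let $M$ be the set of regular points in $B_1$. Then, for every unit vector $e$,
\begin{equation}\label{eq:interaction}
 \iint_{M\times M}(\nu(x)\cdot e)_+(\nu(y)\cdot e)_-K(x-y)\,d\sigma(x)d\sigma(y)\le C_n\Lambda .
\end{equation}
\end{lemma}
\begin{proof}
Fix compact sets $M_\pm\subset M$ on which $\pm\nu\cdot e>0$. Choose $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. If $E$ is stable, put $Y=\eta e$.

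In the other case, cover $\Sigma_E\cap\overline B_2$ by finitely many balls $B_{r_i}(x_i)$ with $\sum r_i^{n-2-s}\le1$. We take them so small that each $B_{3r_i}(x_i)$ lies in $B_4$ and misses $M_\pm$. The family is empty when $n=2$. Put
\[
 \beta_i=\ell(|x-x_i|/r_i),\qquad Y=\min\{\eta,\beta_1,\beta_2,\dots\}\,e .
\]
Then $g_Y^2\le3(g_\eta^2+\sum g_{\beta_i}^2)$. In both cases, \eqref{eq:seminorm} gives $\Q(Y)\le C[Y]_E^2\le C_n\Lambda$.

Let $F_t=(\id+tY)E$. The perimeters of $E\cap F_t$ and $E\cup F_t$ in $B_4$ are at least $P_s(E,B_4)-o(t^2)$. In the first case this is the definition of stability, since $\id+tY$ is the flow of a smooth time-dependent field for small $t$. In the second it follows from Proposition~\ref{prop:one-sided}, since $\rho_E$ is bounded below on $\supp Y$. By \eqref{eq:submodular} and \eqref{eq:expansion},
\[
 2L(F_t\setminus E,E\setminus F_t)\le t^2\Q(Y)+o(t^2).
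\]

Near $M_\pm$ we have $F_t=E+te$ for small $t>0$. So $F_t\setminus E$ contains $M_++(0,t)e$, and $E\setminus F_t$ contains $M_-+(0,t)e$. The map $(x,h)\mapsto x+he$ is injective on $M_\pm\times(0,t)$ and has Jacobian $|\nu(x)\cdot e|$. Dividing by $t^2$ and letting $t\downarrow0$ bounds the integral over $M_+\times M_-$ by $C_n\Lambda$. Since $M_\pm$ were arbitrary, \eqref{eq:interaction} follows.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $E_j$ be a controlled sequence of weakly stable sets converging to $E$. Assume that each $E_j$ is stable in $B_{R_j}$ or satisfies $\dim\Sigma_{E_j}\le n-3$. Then $E$ has no crossing point, and $\dim\Sigma_E\le n-3$.
\end{lemma}
\begin{proof}
Suppose that $C\times\R^{n-2}$ is a tangent cone of $E$, where $C$ is not a half-plane. By a diagonal argument, this cylinder is the limit of a controlled sequence of rescalings of the $E_j$. These satisfy \eqref{eq:interaction} with a uniform constant. By the $C^1$ convergence in Lemma~\ref{lem:limits}, the cylinder satisfies \eqref{eq:interaction} too.

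By Lemma~\ref{lem:strata}, $\partial C$ is a finite union of rays. Two of them have different normals $\nu_1,\nu_2$. For $e=(\nu_1-\nu_2)/|\nu_1-\nu_2|$ we have $\nu_1\cdot e>0>\nu_2\cdot e$. After integration in the $\R^{n-2}$ variables, these two faces contribute at least
\[
 c\int_0^{1/8}\!\int_0^{1/8}(r+r')^{-2-s}\,dr\,dr'=\infty
\]
to \eqref{eq:interaction}. This is a contradiction. The dimension bound now follows from Lemma~\ref{lem:strata}.
\end{proof}

\subsection{The covering estimate}
\begin{lemma}\label{lem:one-step}
For every $\Lambda$ there is $\theta\in(0,1/2)$ with the following property. Let $E$ be weakly stable in $B_{1/\theta}$, satisfy \eqref{eq:growth} there, and have $\dim\Sigma_E\le n-3$. Then $\overline B_1\cap\{\rho_E\le\theta\}$ is covered by finitely many balls $B_{r_i}(x_i)$ with
\[
 x_i\in\overline B_1,\qquad\theta\le r_i\le\tfrac12,\qquad\sum_ir_i^\alpha\le1 .
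\]
\end{lemma}
\begin{proof}
Suppose that $E_j$ is a counterexample for $\theta_j\to0$. A subsequence converges to a set $E$, and $\dim\Sigma_E\le n-3$ by Lemma~\ref{lem:closure}. Cover the compact set $\Sigma_E\cap\overline B_1$ by finitely many open balls centered in it, with $r_i\le1/2$ and $\sum r_i^\alpha\le1$. For $n=2$ the family is empty.

For large $j$ all these radii exceed $\theta_j$. So there is $y_j\in\overline B_1$, outside the balls, with $\rho_{E_j}(y_j)\le\theta_j$. Along a subsequence, $y_j\to y\notin\Sigma_E$ and $\rho_{E_j}(y)\to0$. This contradicts Lemma~\ref{lem:limits}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (a). Each tangent cone is the limit of a controlled sequence of stable sets, so it has no crossing point by Lemma~\ref{lem:closure}. A cone is its own tangent cone at the origin, and (b) follows. The implication (b)$\Rightarrow$(c) is in Lemma~\ref{lem:strata}.

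Assume (c), and let $\K\subset\Omega$ be compact. Take an open set $\Omega'$ with $\K\subset\Omega'\Subset\Omega$. Let $\Lambda$ be given by Theorem~\ref{thm:MSW}(i), and $\theta$ by Lemma~\ref{lem:one-step}. Cover $\K$ by finitely many balls centered in $\K$, with a radius $R_0<1$ such that $(2+1/\theta)R_0<\operatorname{dist}(\K,\partial\Omega')$.

Fix $r<\theta R_0$. Whenever a ball in the current family has radius $R\ge r/\theta$, rescale it to $B_1$ and replace it by the balls of Lemma~\ref{lem:one-step}. The new family still covers $\K\cap\{\rho_E\le r\}$. The new radii lie in $[r,R/2]$, and the sum of the $\alpha$th powers of the radii does not increase. All centers stay within $2R_0$ of $\K$, so the lemma remains applicable.

The process stops with all radii in $[r,r/\theta)$, and hence with at most $Cr^{-\alpha}$ balls. This proves \eqref{eq:cover}. Given a flow $\phi^t$ supported in $\K$, apply Proposition~\ref{prop:one-sided} to $Z=(\phi^t)^{-1}-\id$. Since $\|Z\|_\infty+\Lip(Z)\le C|t|$, we obtain (a).
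\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
By Theorem~\ref{thm:CSV}, the functions $\chi_{E_j}$ are bounded in $BV_{\rm loc}(\Omega)$. The interpolation inequality $[u]_{W^{s,1}}\le C\|u\|_{L^1}^{1-s}\|u\|_{BV}^s$ on balls then gives \eqref{eq:strong} for compact $\K\subset\Omega$. So $E$ is weakly stable in $\Omega'$.

Every tangent cone of $E$ is a limit of rescalings of the $E_j$. By Theorem~\ref{thm:CSV}, these form a controlled sequence of stable sets. Lemma~\ref{lem:closure} shows that $E$ has no crossing point, so $E$ is stable in $\Omega'$ by Theorem~\ref{thm:criterion}. The last assertion follows from this and the compactness of bounded sets of $BV_{\rm loc}$ in $L^1_{\rm loc}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}: Planar cones and the critical order}\label{sec:threshold}
This section determines the values of $s$ for which a non-flat planar cone can be weakly stable. A cutoff with a subtracted constant reduces the question to fields that vanish near the vertex. For those fields, the second variation is a nonnegative difference energy plus a term with explicit coefficients. We then compare these coefficients with the ones of the cross.

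\subsection{An energy identity on planar cones}
Let $C\subset\R^2$ be a cone bounded by $N\ge2$ rays, with directions $\omega_1,\dots,\omega_N$ in counterclockwise order. Then $N$ is even. With $\tau_{ij}=\omega_i\cdot\omega_j$, the outer normals satisfy $\nu_i\cdot\nu_j=(-1)^{i-j}\tau_{ij}$.

\begin{lemma}\label{lem:cutoff}
If $\Q\ge0$ on $C_c^\infty(\R^2\setminus\{0\};\R^2)$, then $\Q\ge0$ on $C_c^\infty(\R^2;\R^2)$.
\end{lemma}
\begin{proof}
Let $\eta\in C_c^\infty(B_2)$ equal one on $B_1$. Given $Y\in C_c^\infty(\R^2;\R^2)$, put
\[
 Y_R(x)=\bigl(Y(x)-Y(0)\bigr)\bigl(\eta(x/R)-\eta(Rx)\bigr).
\]
This field has compact support in $\R^2\setminus\{0\}$. For large $R$,
\[
 Y-Y_R=\bigl(Y-Y(0)\bigr)\eta(R\,\cdot)+Y(0)\,\eta(\cdot/R).
\]
The first term has bounded Lipschitz constant and is supported in $B_{2/R}$. The second has Lipschitz constant $O(1/R)$ and is supported in $B_{2R}$. Since $P_s(C,B_r)=cr^{2-s}$, estimate \eqref{eq:seminorm} gives $[Y-Y_R]_C^2=O(R^{s-2}+R^{-s})$. So $\Q(Y_R)\to\Q(Y)$ by \eqref{eq:Q-continuous}.
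\end{proof}

Put $q=1+s/2$ and $W_\tau(v)=(2\cosh v-2\tau)^{-q}$. For $-1\le\tau<1$ define
\begin{gather*}
 a(\tau)=\int_\R\cosh\frac{sv}2\,W_\tau(v)\,dv=\int_0^\infty\frac{dr}{(1+r^2-2r\tau)^q},\qquad
 b(\tau)=\int_\R W_\tau(v)\,dv,\\
 k(\tau)=\int_0^\infty\frac{r\,dr}{(1+r^2-2r\tau)^q},\qquad
 \mathfrak h=\int_\R\Bigl(\cosh\frac{sv}2-1\Bigr)W_1(v)\,dv .
\end{gather*}
The function $k$ is positive and strictly increasing, and all derivatives of $b$ are positive. The integrand of $k(\tau)-\tau a(\tau)$ is an exact derivative in $r$, with integral $1/s$. Therefore
\begin{equation}\label{eq:k-a}
 \tau a(\tau)=\bigl(k(\tau)-k(-1)\bigr)-a(-1).
\end{equation}
Lemma~\ref{lem:m} shows that
\begin{equation}\label{eq:m-integral}
 \mathfrak m(s)=\mathfrak h-2b(0)-b(-1)-a(-1).
\end{equation}
The next identity comes from the ground state substitution for the fractional Hardy inequality; compare \cite{FrankSeiringer}.

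\begin{lemma}\label{lem:identity}
Let $C$ be stationary and $Y\in C_c^\infty(\R^2\setminus\{0\};\R^2)$. Write $Y(e^u\omega_j)\cdot\nu_j=e^{su/2}f_j(u)$. Then
\begin{equation}\label{eq:identity}
 \Q(Y)=\sum_ic_i\|f_i\|_2^2+\frac12\sum_{i,j}\iint\bigl(f_i(u)-f_j(u')\bigr)^2W_{\tau_{ij}}(u-u')\,du\,du',
\end{equation}
where
\begin{equation}\label{eq:ci}
 c_i=\mathfrak h+\sum_{j\ne i}\bigl(\nu_i\cdot\nu_j\,a(\tau_{ij})-b(\tau_{ij})\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Near a point of an open ray, $C$ is a half-plane, so a small disc centered at that point contributes nothing to $H_{K_\varepsilon}$. Thus $H_{K_\varepsilon}$ converges locally uniformly on $\partial C\setminus\{0\}$. By \eqref{eq:boundary} and stationarity, the limit is zero.

Only the other rays contribute to the tangential part of \eqref{eq:gradH}. That part therefore converges locally uniformly as well, and its limit is the derivative of zero. So the tangential component of $Y(x)$ does not contribute to $\lim\B^{K_\varepsilon}(Y)$. Symmetrizing \eqref{eq:B}, with $\zeta=Y\cdot\nu$, we obtain
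\[
 2\Q(Y)=\iint\Bigl[\bigl(\zeta(x)^2+\zeta(y)^2\bigr)\nu(x)\cdot\nu(y)-2\zeta(x)\zeta(y)\Bigr]K(x-y)\,d\sigma(x)d\sigma(y).
\]
The integral converges absolutely, because the bracket equals $(\zeta(x)-\zeta(y))^2$ when $x,y$ lie on the same ray.

For $x=e^u\omega_i$, $y=e^{u'}\omega_j$ and $v=u-u'$, we have $K\,d\sigma\,d\sigma=e^{-s(u+u')/2}W_{\tau_{ij}}(v)\,du\,du'$. The integrand becomes $W_{\tau_{ij}}(v)$ times
\[
 \bigl(f_i(u)-f_j(u')\bigr)^2+f_i(u)^2\bigl(e^{sv/2}\nu_i\cdot\nu_j-1\bigr)
 +f_j(u')^2\bigl(e^{-sv/2}\nu_i\cdot\nu_j-1\bigr).
\]
Integrate over $|v|>\delta$, use that $W_\tau$ is even, and let $\delta\downarrow0$.
\end{proof}

For the cross, each ray has two neighbors with $\tau_{ij}=\nu_i\cdot\nu_j=0$ and an opposite ray with $\tau_{ij}=\nu_i\cdot\nu_j=-1$. By \eqref{eq:m-integral},
\begin{equation}\label{eq:cross}
 c_i=\mathfrak m(s)\qquad\text{for the cross.}
\end{equation}

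\subsection{Comparison with the cross}
\begin{lemma}\label{lem:four}
A stationary cone with $N=2$ is a half-plane. A stationary cone with $N=4$ is a rotation of the cross.
\end{lemma}
\begin{proof}
For $0<\vartheta<2\pi$ let $\Psi(\vartheta)=\int_\vartheta^\pi k(\cos\vartheta')\,d\vartheta'$. This function is strictly decreasing, is strictly convex on $(0,\pi]$, and satisfies $\Psi(2\pi-\vartheta)=-\Psi(\vartheta)$. Let $\vartheta_i$ be the angle from $\omega_i$ to $\omega_{i+1}$, with indices modulo $N$.

We saw above that $\lim H_{K_\varepsilon}(\omega_i)=0$. A thin sector symmetric about $\omega_i$ contributes nothing, and the rest can be integrated in polar coordinates. For $N=2$ this gives $\Psi(\vartheta_1)=0$, that is, $\vartheta_1=\pi$. For $N=4$ it gives
\begin{equation}\label{eq:balance}
 \Psi(\vartheta_i)-\Psi(\vartheta_{i-1})=\Psi(\vartheta_i+\vartheta_{i+1})\qquad(1\le i\le4).
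\end{equation}

Suppose that some $\vartheta_i+\vartheta_{i+1}$ differs from $\pi$. After a cyclic relabeling, $\vartheta_1+\vartheta_2=\pi-\delta$ with $\delta>0$. The cases $i=1,3$ of \eqref{eq:balance} read
\[
 \Psi(\vartheta_1)-\Psi(\vartheta_4)=\Psi(\vartheta_2)-\Psi(\vartheta_3)=\Psi(\pi-\delta).
\]
Since $(\vartheta_4-\vartheta_1)+(\vartheta_3-\vartheta_2)=2\delta$, one of the pairs $(\vartheta,\vartheta')=(\vartheta_1,\vartheta_4),(\vartheta_2,\vartheta_3)$ has $\vartheta'\ge\vartheta+\delta$. Also $\vartheta<\pi-\delta$. Monotonicity and strict convexity give
\[
 \Psi(\vartheta)-\Psi(\vartheta')\ge\Psi(\vartheta)-\Psi(\vartheta+\delta)>\Psi(\pi-\delta)-\Psi(\pi)=\Psi(\pi-\delta),
\]
a contradiction. So the right side of \eqref{eq:balance} vanishes for every $i$, and all four angles are equal.
\end{proof}

\begin{lemma}\label{lem:six}
If $N\ge6$, then $\sum_ic_i\le N\mathfrak m(s)$.
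\end{lemma}
\begin{proof}
Since $\sum_{j\ne i}(-1)^{i-j}=-1$, identity \eqref{eq:k-a} gives
\[
 \sum_{j\ne i}\nu_i\cdot\nu_j\,a(\tau_{ij})=a(-1)+\sum_{j\ne i}(-1)^{i-j}\bigl(k(\tau_{ij})-k(-1)\bigr)\le a(-1).
\]
For the inequality, split the last sum between the two half-circles from $\omega_i$ to $-\omega_i$. On each of them the terms alternate in sign, start with a nonpositive term, and decrease in absolute value.

All derivatives of $b$ are positive. By \cite[Theorem~1.2]{CohnKumar}, the regular $N$-gon therefore minimizes $\sum_{i\ne j}b(\tau_{ij})$ among $N$-point subsets of the circle. In that polygon, each vertex has two neighbors at an angle at most $\pi/3$, two second neighbors at an angle at most $2\pi/3$, and at least one further vertex. Hence, using the convexity of $b$,
\[
 \frac1N\sum_{i\ne j}b(\tau_{ij})\ge2b(\tfrac12)+2b(-\tfrac12)+b(-1)\ge4b(0)+b(-1).
\]
By \eqref{eq:m-integral} and \eqref{eq:ci}, we get $N^{-1}\sum c_i\le\mathfrak m(s)+2a(-1)-2b(0)$. Finally,
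\[
 b(0)\ge2^{-q}\int_\R\cosh^{-2}v\,dv=2^{-s/2}\ge\frac1{1+s}=a(-1).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cones}
If $s<s_c$, every weakly stable planar cone bounded by finitely many rays is a half-plane. If $s\ge s_c$, the cross is weakly stable in $\R^2$.
\end{proposition}
\begin{proof}
Let $C$ be weakly stable. In \eqref{eq:identity} take $f_j(u)=f(u/R)$ for all $j$, with a fixed nonzero $f\in C_c^\infty(\R)$. Since $\int v^2W_\tau(v)\,dv<\infty$ for all $\tau\in[-1,1]$,
\[
 0\le R\|f\|_2^2\sum_ic_i+O(R^{-1}).
\]
So $\sum c_i\ge0$. If $C$ is not a half-plane, then Lemmas~\ref{lem:four} and~\ref{lem:six} and \eqref{eq:cross} give $\mathfrak m(s)\ge0$, that is, $s\ge s_c$.

Conversely, let $s\ge s_c$. The cross is stationary by symmetry. By \eqref{eq:identity} and \eqref{eq:cross}, its second variation is nonnegative on fields that vanish near the origin. Lemma~\ref{lem:cutoff} removes this restriction.
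\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $s<s_c$ and let $E$ be weakly stable. By Lemma~\ref{lem:limits}, a tangent cone $C\times\R^{n-2}$ of $E$ is weakly stable. By Lemmas~\ref{lem:strata} and~\ref{lem:cylinder}, the cone $C$ is bounded by finitely many rays and is weakly stable. It is a half-plane by Proposition~\ref{prop:cones}. So $E$ has no crossing point, and Theorem~\ref{thm:criterion} gives (i).

Let $s\ge s_c$ and $E=\{x_1x_2>0\}$. Weak stability follows from Proposition~\ref{prop:cones} and Lemma~\ref{lem:cylinder}. Given a ball $\Omega$ centered at the origin, choose $X$ equal to $e_1$ near $(x,t)=(0,0)$. In a fixed neighborhood of the origin and for small $t>0$,
\[
 E\setminus E_t\supset\{0<x_1<t,\ 0<x_2<t\},\qquad
 E_t\setminus E\supset\{0<x_1<t,\ -t<x_2<0\}.
\]
Pairs at distance at most $3t$ give $L(E\setminus E_t,E_t\setminus E)\ge ct^{2-s}$. On the other hand, $P_s(E_t,\Omega)=P_s(E,\Omega)+O(t^2)$. By \eqref{eq:submodular},
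\[
 t^{-2}\bigl(P_s(E_t\cap E,\Omega)+P_s(E_t\cup E,\Omega)-2P_s(E,\Omega)\bigr)\longrightarrow-\infty .
\]
Hence $E$ is not stable in $\Omega$.
\end{proof}

\section{Proof of Theorem~\ref{thm:periodic}: Orthogonal energy on the triangular tiling}\label{sec:periodic}
This section bounds the second variation of $T$ from below by the energy of the orthogonal displacement along its edges. We first show that this energy controls the displacement of the vertices, with a factor $1-s$. The interactions between different edges and the long-range interactions are then absorbed for $s$ close to $1$. Throughout, $n=2$, $s\ge1/2$, and all constants are absolute.

\subsection{Control of the displacement}
Fix $Y\in C_c^\infty(\R^2;\R^2)$. The normal $\nu$ is constant on each edge $e$, so $\zeta_e=Y\cdot\nu|_e$ is smooth. Define the orthogonal energy
\[
 \mathcal N=\sum_e\iint_{\substack{x,y\in e\\|x-y|<1/8}}\frac{(\zeta_e(x)-\zeta_e(y))^2}{|x-y|^{2+s}}\,d\sigma(x)d\sigma(y).
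\]
Let $\overline Y$ be affine on each triangle and equal to $Y$ at the vertices. On $\partial T$ put
\[
 w=\overline Y+\bigl((Y-\overline Y)\cdot\nu\bigr)\nu .
\]
The field $w$ is continuous and has the same normal component as $Y$. Its tangential component is affine on each edge.

\begin{lemma}\label{lem:displacement}
With $p$ running over the vertices,
\begin{equation}\label{eq:vertex-hardy}
 \sum_p\sum_{e\ni p}\int_e\frac{|w(x)-w(p)|^2}{|x-p|^{1+s}}\,d\sigma(x)\le C(1-s)\mathcal N .
\end{equation}
Moreover, $w$ is the trace of a compactly supported $X\in H^1(\R^2;\R^2)$ with $\|DX\|_2^2\le C(1-s)\mathcal N$.
\end{lemma}
\begin{proof}
On a triangle let $A=D\overline Y$. The increment of $\zeta_e$ along an edge with unit direction $\xi$ is $\pm\xi^\perp\cdot A\xi$. If this quadratic form in $\xi$ vanishes in the three edge directions, it vanishes identically, and $A$ is a multiple of $I$. So the sum of the three squared increments is at least $c|A-\frac12(\operatorname{tr}A)I|^2$.

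In the Frobenius norm,
\[
 |A-\tfrac12(\operatorname{tr}A)I|^2\ge\tfrac12|A|^2-\det A .
\]
Since $\overline Y$ has compact support, $\int\det D\overline Y=0$. Summing over the triangles and applying Lemma~\ref{lem:interval} on each edge, we obtain
\begin{equation}\label{eq:korn}
 \|D\overline Y\|_2^2\le C(1-s)\mathcal N .
\end{equation}
In \eqref{eq:vertex-hardy}, the normal component is controlled by Lemma~\ref{lem:interval}, and the tangential component by \eqref{eq:korn}.

Finally, $w-\overline Y$ vanishes at the vertices. Its squared $H^{1/2}$ norm on the boundary of a triangle is therefore bounded by $C$ times the left side of \eqref{eq:interval}, summed over the three edges. Extend it to each triangle by the trace theorem and add $\overline Y$. This gives $X$.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
By Lemma~\ref{lem:cylinder} we may take $n=2$. The set $T$ is stationary by symmetry. Choose a radial $\eta\in C_c^\infty(B_{1/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/8}$. Put $\kappa_\varepsilon=\eta K_\varepsilon$ and $\kappa'=(1-\eta)K$. By Lemma~\ref{lem:boundary} and \eqref{eq:mirror},
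\begin{equation}\label{eq:split}
 \Q(Y)=\lim_{\varepsilon\downarrow0}\B^{\kappa_\varepsilon}(w)+\B^{\kappa'}(w).
\end{equation}

\emph{Long-range interactions.}
Let $X$ be smooth with compact support. By \eqref{eq:mirror}, \eqref{eq:kappa-bound}, and the bound $\|X(\cdot+z)-X\|_2\le|z|\|DX\|_2$,
\[
 |\B^{\kappa'}(X)|=|\Q^{\kappa'}(X)|\le C\iint_{|x-y|\ge1/8}g_X^2K\le C\|DX\|_2^2 .
\]
The form $\B^{\kappa'}$ is continuous on $L^2(\sigma)$. So the estimate extends to compactly supported $X\in H^1$, and Lemma~\ref{lem:displacement} gives
\begin{equation}\label{eq:far}
 |\B^{\kappa'}(w)|\le C(1-s)\mathcal N .
\end{equation}

\emph{Pairs on one edge.}
By symmetrization, their contribution to $\B^{\kappa_\varepsilon}(w)$ is
\[
 \frac12\sum_e\iint_{e\times e}(\zeta_e(x)-\zeta_e(y))^2\kappa_\varepsilon(x-y)\,d\sigma(x)d\sigma(y).
\]
Its limit is at least $\mathcal N/2$.

\emph{Pairs on different edges.}
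Two different edges at distance less than $1/4$ share exactly one vertex. For a vertex $p$, let $I_p(w)$ be the part of the integral $\B^{\kappa_\varepsilon}(w)$ over pairs of different edges through $p$. We claim that $I_p(w)=I_p(\widetilde w)$, where $\widetilde w=w-w(p)$.

Fix an edge $e\ni p$, and let $\mathcal R$ be the reflection in its line. It permutes the other five edges through $p$, and $\nu(\mathcal Ry)=-\mathcal R\nu(y)$. Hence there is a scalar function $\lambda$ with
\[
 \sum_{e'\ni p,\ e'\ne e}\int_{e'}\nu(y)\kappa_\varepsilon(x-y)\,d\sigma(y)=\lambda(x)\nu(x)\qquad(x\in e).
\]
The difference $I_p(w)-I_p(\widetilde w)$ is the integral of
\[
 \bigl(w(p)\cdot\nu(x)\bigr)\bigl((\widetilde w(x)-\widetilde w(y))\cdot\nu(y)\bigr)\kappa_\varepsilon(x-y).
\]
Integrate the term with $\widetilde w(x)$ first in $y$, and the term with $\widetilde w(y)$ first in $x$. Each gives $\sum_{e\ni p}\int_e\lambda\,(w(p)\cdot\nu)(\widetilde w\cdot\nu)\,d\sigma$. They cancel, which proves the claim.

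Points on different edges through $p$ satisfy $|x-y|\ge\frac12(|x-p|+|y-p|)$. Therefore, uniformly in $\varepsilon$,
\[
 |I_p(\widetilde w)|\le C\sum_{e\ni p}\int_e\frac{|w(x)-w(p)|^2}{|x-p|^{1+s}}\,d\sigma(x).
\]
By \eqref{eq:vertex-hardy}, the sum over $p$ is at most $C(1-s)\mathcal N$.

Inserting these bounds and \eqref{eq:far} into \eqref{eq:split}, we obtain
\[
 \Q(Y)\ge\bigl(\tfrac12-C(1-s)\bigr)\mathcal N .
\]
This is nonnegative for $s$ close to $1$, and Lemma~\ref{lem:forms} completes the proof.
\end{proof}

\appendix
\section{Evaluation of the critical function}\label{app:m}
\begin{lemma}\label{lem:m}
Identity \eqref{eq:m-integral} holds. The function $\mathfrak m$ is strictly increasing on $(0,1)$ and has exactly one zero.
\end{lemma}
\begin{proof}
Let $\mathrm B$ be the Beta function. The substitution $r=e^v$ gives
\[
 a(-1)=\frac1{1+s},\quad2b(0)=\mathrm B\Bigl(\frac q2,\frac q2\Bigr),\quad b(-1)=\mathrm B(q,q),\quad
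 \mathfrak h=\int_0^1\frac{(1-r^{s/2})^2}{(1-r)^{2+s}}\,dr .
\]
The integral $\int_0^1(1-r^{s/2})^2(1-r)^{z-1}\,dr$ is holomorphic for $\operatorname{Re}z>-2$. For $\operatorname{Re}z>0$ it equals $\mathrm B(1,z)-2\mathrm B(q,z)+\mathrm B(1+s,z)$. At $z=-1-s$ the last term vanishes, so
\[
 \mathfrak h=-\frac1{1+s}-\frac{2\Gamma(q)\Gamma(-1-s)}{\Gamma(-s/2)}
 =\frac1{1+s}\Bigl(\frac{\Gamma(1+\frac s2)\Gamma(1-s)}{\Gamma(1-\frac s2)}-1\Bigr).
\]
Comparison with \eqref{eq:m} proves \eqref{eq:m-integral}.

The integrand $(1-r^{s/2})^2(1-r)^{-2-s}$ is strictly increasing in $s$. The numbers $b(0)$ and $b(-1)$ decrease in $s$, because $2\cosh v-2\tau\ge2$ for $\tau\le0$, and so does $a(-1)$. Thus $\mathfrak m$ is strictly increasing. By \eqref{eq:m}, it is continuous, tends to $-2-\pi$ as $s\downarrow0$, and tends to $+\infty$ as $s\uparrow1$.
\end{proof}

\section{A uniform estimate on an interval}\label{app:interval}
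\begin{lemma}\label{lem:interval}
There is an absolute constant $C$ such that, for $1/2\le s<1$ and every Lipschitz function $\zeta$ on $[0,1]$,
\begin{multline}\label{eq:interval}
 |\zeta(1)-\zeta(0)|^2+\iint_{[0,1]^2}\frac{(\zeta(x)-\zeta(y))^2}{|x-y|^2}\,dx\,dy
 +\sum_{p\in\{0,1\}}\int_0^1\frac{(\zeta(x)-\zeta(p))^2}{|x-p|^{1+s}}\,dx\\
 \le C(1-s)\iint_{\substack{x,y\in[0,1]\\|x-y|<1/8}}\frac{(\zeta(x)-\zeta(y))^2}{|x-y|^{2+s}}\,dx\,dy .
\end{multline}
\end{lemma}
\begin{proof}
Call the last double integral $J$. Extend $\zeta$ to an even $2$-periodic function $\sum_{j\ge0}\zeta_j\cos\pi jx$. The folding map onto $[0,1]$ does not increase distances. So Parseval's identity gives
\[
 4J\ge\sum_{j\ge1}\zeta_j^2\int_{|h|<1/8}\frac{4\sin^2(\pi jh/2)}{|h|^{2+s}}\,dh
 \ge\frac1{1-s}\sum_{j\ge1}j^{1+s}\zeta_j^2 ,
\]
where the integral was restricted to $|h|<1/(8j)$. Since $1+s\ge3/2$, the sum $\sum j^{1+s}\zeta_j^2$ controls the first two terms in \eqref{eq:interval}.

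For the third, take $p=0$; the case $p=1$ is symmetric. Let $m(h)=\min\{1,h^2\}$. Then $\sum_jj^{-5/4}m(jx)\le Cx^{1/4}$, and the Cauchy--Schwarz inequality gives
\[
 (\zeta(x)-\zeta(0))^2\le C\Bigl(\sum_{j\ge1}|\zeta_j|m(jx)\Bigr)^2\le Cx^{1/4}\sum_{j\ge1}j^{5/4}\zeta_j^2\,m(jx).
\]
Since $\int_0^\infty x^{-3/4-s}m(jx)\,dx\le Cj^{s-1/4}$ uniformly for $1/2\le s<1$, the third term is also at most $C\sum j^{1+s}\zeta_j^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFV}
B.~Barrios, A.~Figalli, and E.~Valdinoci,
\emph{Bootstrap regularity for integro-differential operators and its application to nonlocal minimal surfaces},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014), 609--639.

\bibitem{CCS}
X.~Cabr\'e, E.~Cinti, and J.~Serra,
\emph{Stable $s$-minimal cones in $\R^3$ are flat for $s\sim1$},
J. Reine Angew. Math. \textbf{764} (2020), 157--180. arXiv:1710.08722.

\bibitem{CCS2}
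X.~Cabr\'e, E.~Cinti, and J.~Serra,
\emph{Stable solutions to the fractional Allen--Cahn equation in the nonlocal perimeter regime},
arXiv:2111.06285.

\bibitem{CRS}
L.~Caffarelli, J.-M.~Roquejoffre, and O.~Savin,
\emph{Nonlocal minimal surfaces},
Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem{Caselli}
M.~Caselli,
\emph{Stable $s$-minimal cones in $\R^2$ are flat for $s\sim0$},
Nonlinear Anal. (2025).

\bibitem{CDSV}
H.~Chan, S.~Dipierro, J.~Serra, and E.~Valdinoci,
\emph{Nonlocal approximation of minimal surfaces: optimal estimates from stability},
arXiv:2308.06328.

\bibitem{CheegerNaber}
J.~Cheeger and A.~Naber,
\emph{Quantitative stratification and the regularity of harmonic maps and minimal currents},
Comm. Pure Appl. Math. \textbf{66} (2013), 965--990.

\bibitem{CLL}
L.~Chen, H.~Liu, and H.~Liu,
\emph{Rigidity of reflectionless Riesz measures and Sobolev estimates for Riesz transforms on Lipschitz graphs},
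preprint (2026), arXiv:2609.32179.

\bibitem{CSV}
E.~Cinti, J.~Serra, and E.~Valdinoci,
\emph{Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces},
J. Differential Geom. \textbf{112} (2019), 447--504.

\bibitem{CohnKumar}
H.~Cohn and A.~Kumar,
\emph{Universally optimal distribution of points on spheres},
J. Amer. Math. Soc. \textbf{20} (2007), 99--148.

\bibitem{DDPW}
J.~D\'avila, M.~del Pino, and J.~Wei,
\emph{Nonlocal $s$-minimal surfaces and Lawson cones},
J. Differential Geom. \textbf{109} (2018), 111--175.

\bibitem{DSTV}
S.~Dipierro, J.~Serra, R.~Tsiamis, and E.~Valdinoci,
\emph{Stable $s$-minimal hypersurfaces in dimensions seven and eight},
preprint (2026), arXiv:2611.17249.

\bibitem{FFMMM}
A.~Figalli, N.~Fusco, F.~Maggi, V.~Millot, and M.~Morini,
\emph{Isoperimetry and stability properties of balls with respect to nonlocal energies},
Comm. Math. Phys. \textbf{336} (2015), 441--507.

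\bibitem{FrankSeiringer}
R.~L. Frank and R.~Seiringer,
\emph{Non-linear ground state representations and sharp Hardy inequalities},
J. Funct. Anal. \textbf{255} (2008), 3407--3430.

\bibitem{Flat}
\emph{Improvement of flatness for stationary nonlocal minimal surfaces},
preprint (2026), arXiv:2612.16649.

\bibitem{MSW}
V.~Millot, Y.~Sire, and K.~Wang,
\emph{Asymptotics for the fractional Allen--Cahn equation and stationary nonlocal minimal surfaces},
Arch. Ration. Mech. Anal. \textbf{231} (2019), 1129--1216.

\bibitem{SV}
O.~Savin and E.~Valdinoci,
\emph{Regularity of nonlocal minimal cones in dimension 2},
Calc. Var. Partial Differential Equations \textbf{48} (2013), 33--39.

\bibitem{SchoenSimon}
R.~Schoen and L.~Simon,
\emph{Regularity of stable minimal hypersurfaces},
Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

\bibitem{Tsiamis}
R.~Tsiamis,
\emph{Stable $s$-minimal cones in $\R^3$ are flat for $s$ close to zero},
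preprint (2026), arXiv:2608.21340.

\bibitem{Wick}
N.~Wickramasekera,
\emph{A general regularity theory for stable codimension 1 integral varifolds},
Ann. of Math. (2) \textbf{179} (2014), 843--1007.

\end{thebibliography}
\end{document}
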